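\documentclass[reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[Counting by genus in hyperbolic groups]{A Short Proof of the Growth Estimates for Elements and Conjugacy Classes of Fixed Genus in Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chakraborty, Choi and Nag found the order of growth of the number of elements, and of conjugacy classes, with a given commutator length or square length in a non-elementary hyperbolic group. They also found exact asymptotics in free groups. We give a short proof of all of these results. The upper bounds come from an exchange argument for quadratic words. For the lower bounds we show that a typical substitution in a quadratic word can be recovered from its value, up to boundedly many choices.
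\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By work of Huber \cite{Hub59} and Margulis \cite{Mar04}, a closed negatively curved manifold of entropy $h$ has about $e^{hL}/hL$ closed geodesics of length at most $L$. Coornaert and Knieper \cite{CK02,CK04} and Antol\'in and Ciobanu \cite{AC17} showed that conjugacy classes in a non-elementary hyperbolic group have the same order of growth. In a closed hyperbolic manifold, requiring a geodesic to be null-homologous costs only a power of $L$ \cite{KS88,PS87}. Fixing the genus of a surface that it bounds costs much more.

\begin{theorem}[\cite{ES23}]
On a closed oriented hyperbolic surface, the number of closed geodesics of commutator length $n$ and length at most $L$ is asymptotic to an explicit constant times $L^{6n-4}e^{L/2}$.
\end{theorem}

Park \cite{Par19} had earlier counted conjugacy classes of commutators in free groups. Chakraborty, Choi and Nag \cite{CCN26} recently treated every genus in every non-elementary hyperbolic group. Our purpose is to reprove their theorems by a much shorter route.

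Let $G$ be a non-elementary hyperbolic group, possibly with torsion, with a fixed finite symmetric generating set. Write $|g|$ for word length and $h>0$ for the exponential growth rate. The length of a conjugacy class is that of its shortest elements. The \emph{orientable genus} $\operatorname{genus}^+(g)$ is the least number of commutators with product $g$, and the \emph{non-orientable genus} $\operatorname{genus}^-(g)$ is the least number of squares with product $g$. Let $B_n^\pm(L)$ be the set of elements, and $\cC_n^\pm(L)$ the set of conjugacy classes, with $\operatorname{genus}^\pm=n$ and length at most $L$.

\subsection{Main results}
The two signs can be treated together. Throughout, we fix $n\ge1$ and a sign, and put
\[
b=2n\quad\text{for the sign }+,\qquad b=n\quad\text{for the sign }-.
\]
The notation $f\asymp f'$ means that $f/f'$ lies between two positive constants for all large $L$. Constants may depend on $n$, on $G$ and on the generating set.

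\begin{theorema}[{\cite[Theorems A and C]{CCN26}}]\label{thm:A}
$\#B_n^\pm(L)\asymp L^{3b-2}e^{hL/2}$.
\end{theorema}

\begin{theorema}[{\cite[Theorems B and D]{CCN26}}]\label{thm:B}
$\#\cC_n^\pm(L)\asymp L^{3b-4}e^{hL/2}$.
\end{theorema}

Thus the exponents are $6n-2$ and $6n-4$ for commutators, and $3n-2$ and $3n-4$ for squares.

For the free group $F_r$, $r\ge2$, with its standard generators, put
\[
q=2r-1=e^h,\qquad \theta=\frac{(2r-2)^2}{2r(2r-1)}.
\]
Let $\mathcal N_n^\pm$ be the number of maximal pre-Wicks forms of genus $n$, and let $\mathfrak M_n^\pm$ be the mass of the maximal Wicks forms of genus $n$. These are defined in Definition~\ref{def:maximal}.

\begin{theorema}[{\cite[Theorem E]{CCN26}}]\label{thm:C}
In $F_r$, as $L\to\infty$ through even integers,
\[
\#B_n^\pm(L)\sim \mathcal N_n^\pm\,\theta^{b-1}\,\frac{(L/2)^{3b-2}}{(3b-2)!}\,q^{L/2}.
\]
\end{theorema}

\begin{theorema}[{\cite[Theorem F]{CCN26}}]\label{thm:D}
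In $F_r$, as $L\to\infty$ through even integers,
\[
\#\cC_n^\pm(L)\sim \frac{q}{q-1}\,\mathfrak M_n^\pm\,\theta^{b-1}\,\frac{(L/2)^{3b-4}}{(3b-4)!}\,q^{L/2}\quad(b\ge2),
\qquad
\#\cC_1^-(L)\sim\frac{2r-1}{r-1}\,\frac{q^{L/2}}{L}.
\]
\end{theorema}

Expanding $\theta$ gives the constants in the form in which they appear in \cite{CCN26}.

\subsection{Overview of proofs}

\subsubsection{Organization of the paper}
Section~\ref{sec:prelim} collects facts about quadratic words and hyperbolic groups, and Section~\ref{sec:minimal} studies shortest substitutions. Elements are counted in Sections~\ref{sec:eu} and~\ref{sec:el}, and conjugacy classes in Sections~\ref{sec:cu} and~\ref{sec:cl}. Theorems~\ref{thm:A} and~\ref{thm:B} do not depend on the subsections about free groups. We quote only Coornaert's growth estimate and textbook facts about hyperbolic spaces and surfaces. No result of \cite{CCN26} is used.

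\subsubsection{Upper bounds}
We write $g$ as the value of a quadratic word, with a substitution of least total length, and show that this length is at most $|g|/2+O(1)$. The upper bounds then follow by counting tuples.

This plan and this inequality are those of \cite{CCN26}. They go back to Wicks \cite{Wic62}, Goldstein and Turner \cite{GT79}, Culler \cite{Cul81} and Comerford and Edmunds \cite{CE94} for free groups, and to Ol'shanskii \cite{Ols89} and Duncan and Fulthorp \cite{DF15} for hyperbolic groups. Here a single exchange (Lemma~\ref{lem:exchange}) does the work of Moves 1 and 3 of \cite{CCN26}. Their Move 2 becomes Lemma~\ref{lem:annulus}, which is the pigeonhole argument familiar from bounds on conjugator length \cite{Lys90,BH99}. We bound one Gromov product at a time, so we never need to describe how the sides of a polygon pair up.

\subsubsection{Lower bounds}
As in \cite{ES23,CCN26}, the task is to show that different substitutions seldom have the same value. The main simplification occurs here, and it rests on two observations.

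First, only a constant factor is lost by using one word and giving all its unknowns roughly equal lengths. Two substitutions with the same value then spell paths whose sides line up automatically. Second, each corner of such a path is the centre of a triangle, and this triangle is determined by the value and by the group element that carries an adjacent side to its partner. That element has boundedly many possibilities unless the side is periodic, which is rare. Our estimate for periodic elements (Lemma~\ref{lem:periodic}) uses the same saving as one of the five degenerate cases in \cite{CCN26}.

This argument replaces the Schottky sets, geodesic encodings, combinatorial reduction and shift equations of \cite{CCN26}. It applies to every reduced irredundant word. Conjugacy classes are therefore counted by applying it to a second word and dividing by $L$, as in \cite{CK02}, and no theory of split Wicks forms is needed. In free groups we use the rarity of long repeated subwords (compare \cite{AO96}): the sides of a typical value are exactly its long maximal repeats.

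\subsection{AI disclosure}
This paper was written by an AI system.

\section{Preliminaries}\label{sec:prelim}

An element of any group is \emph{admissible} if it is a product of $n$ commutators (sign $+$) or of $n$ squares (sign $-$), trivial factors being allowed. Homomorphisms preserve admissibility. We write $B_{\le n}(L)$ and $\cC_{\le n}(L)$ for the sets of admissible elements and admissible conjugacy classes of $G$ of length at most $L$. Let $\Sigma$ be the connected sum of $n$ tori (sign $+$) or of $n$ projective planes (sign $-$), so that $b=\dim H^1(\Sigma;\ZZ/2)$.

\subsection{Quadratic words}

\begin{definition}
Let $\cX$ be a set of $k$ \emph{unknowns}. A word $W=e_1\cdots e_{2k}$ in the \emph{letters} $\cX^{\pm1}$ is \emph{quadratic} if each unknown occurs exactly twice, with either exponent. It is \emph{irredundant} if $e_je_{j+1}\ne(e_ie_{i+1})^{\pm1}$ whenever $i\ne j$. A \emph{pre-Wicks form} is a reduced irredundant quadratic word. A \emph{Wicks form} is a word all of whose cyclic permutations are pre-Wicks forms. We call $W$ admissible if it is admissible in the free group $F(\cX)$. Words that differ by renaming or inverting unknowns are identified.
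\end{definition}

Write a nonempty quadratic word $W$ around a polygon and glue the sides in pairs. The result is a closed surface $\Sigma_W$, in which the boundary of the polygon becomes a graph $\Gamma_W$ with $k$ edges. The initial corner gives the \emph{root} of $\Gamma_W$. The corners at any vertex join its half-edges in a cycle. So a vertex of degree one comes from a cyclic subword $ee^{-1}$, and a vertex of degree two from two cyclic subwords $ef$ and $(ef)^{\pm1}$. Hence in a pre-Wicks form every vertex except possibly the root has degree at least three. In a Wicks form other than $ee$, the root does too.

The next lemma is classical; see \cite{Cul81}.

\begin{lemma}\label{lem:euler}
Let $W$ be a nonempty admissible pre-Wicks form with $k$ unknowns.
\begin{enumerate}
\item We have $k\le 3b-1$. If equality holds, then $\Sigma_W\cong\Sigma$, the root has degree one, and the other $2b-1$ vertices have degree three.
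\item If $W$ is a Wicks form other than $ee$, then $k\le3b-3$. If equality holds, then $\Sigma_W\cong\Sigma$ and all $2b-2$ vertices have degree three.
\end{enumerate}
Conversely, every quadratic word with $\Sigma_W\cong\Sigma$ is admissible.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of vertices and let $\beta=k-\nu+1=\dim H^1(\Sigma_W;\ZZ/2)$. The group $\pi_1(\Gamma_W)$ is a free factor of $F(\cX)$ containing $W$, so $W$ is admissible in $\pi_1(\Gamma_W)$. This gives a map $\Sigma\to\Sigma_W$ of degree one modulo $2$. By Poincar\'e duality it embeds $H^1(\Sigma_W;\ZZ/2)$, with its cup product form, in $H^1(\Sigma;\ZZ/2)$. Hence $\beta\le b$. If $\beta=b$, the forms are isomorphic and so $\Sigma_W\cong\Sigma$.

Counting half-edges gives $2k\ge3(\nu-1)+1$ in (1) and $2k\ge3\nu$ in (2). These say that $k\le3\beta-1$ and $k\le3\beta-3$ respectively, and the equality cases follow. For the converse, $\Gamma_W$ is a spine of $\Sigma$ minus a disc, and $W$ represents the boundary of this surface.
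\end{proof}

\begin{definition}\label{def:maximal}
An admissible pre-Wicks form with $3b-1$ unknowns, or an admissible Wicks form with $3b-3$ unknowns, is \emph{maximal of genus $n$}. By Lemma~\ref{lem:euler} this agrees with the definition in \cite{CCN26}. Let $\mathcal N_n^\pm$ be the number of maximal pre-Wicks forms. For a Wicks form $W$, let $\Aut(W)\le\ZZ/2k$ be the group of cyclic shifts that preserve $W$ up to renaming. Put $\mathfrak M_n^\pm=\sum_W1/\#\Aut(W)$, where $W$ runs over maximal Wicks forms up to cyclic permutation.
\end{definition}

\begin{lemma}\label{lem:forms}
There is a cyclically reduced admissible pre-Wicks form $V_n$ with $3b-2$ unknowns. If $t$ is a new unknown, then $V_n^*=tV_nt^{-1}$ is a maximal pre-Wicks form.
\end{lemma}

\begin{proof}
The second claim follows from the first: a redundancy in $V_n^*$ would involve $t$, and would force the first and last letters of $V_n$ to be inverse.

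For squares take $V_1=ee$. For commutators take $V_1=efue^{-1}v^{-1}f^{-1}u^{-1}v$, which is irredundant by inspection and is conjugate to $[vef,\,ue^{-1}v^{-1}]$. Then let $V_{n+1}=V_n^*V_1^*$, with disjoint sets of unknowns in the two factors. The only new subword of length two is the one at the junction, and it is the only one that involves both sets of unknowns.
\end{proof}

A \emph{substitution} $x$ assigns an element $x_e\in G$ to each unknown $e$, and we set $x_{e^{-1}}=x_e^{-1}$. Its \emph{weight} is $\|x\|=\sum_{e\in\cX}|x_e|$. The value of a word $U$ is written $U(x)$.

Choose a geodesic word for each $x_e$, $e\in\cX$, and use the inverse word for $x_e^{-1}$. A quadratic word $W$ then spells a path $\gamma_x\colon[0,2\|x\|]\to\operatorname{Cay}(G)$ from $1$ to $W(x)$. Its \emph{corners} are the points $p_i=(e_1\cdots e_i)(x)$, and its $i$th \emph{side} runs from $p_{i-1}$ to $p_i$. The two sides that come from one unknown are \emph{partners}.

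\subsection{Some background on hyperbolicity}
Write $(y|z)_w=\frac12\bigl(d(w,y)+d(w,z)-d(y,z)\bigr)$ and $(y|z)=(y|z)_1$. Since $2(1|p_i)_{p_{i-1}}=|p_{i-1}|+|x_{e_i}|-|p_i|$, a telescoping sum gives
\begin{equation}\label{eq:defect}
2\|x\|-|W(x)|=2\sum_{i=1}^{2k}(1|p_i)_{p_{i-1}}.
\end{equation}
Fix an integer $\delta\ge1$ for which the following standard facts hold \cite[Chapters 1 and 3]{CDP90}.
\begin{itemize}
\item[(H1)] Points of geodesics $[w,y]$ and $[w,z]$ at the same distance $t\le(y|z)_w$ from $w$ are $\delta$-close. Consequently, each side of a geodesic $(m+1)$-gon lies within $m\delta$ of the other sides.
\item[(H2)] $(y|z)\ge\min\{(y|w),(w|z)\}-\delta$.
\item[(H3)] For each $c$ there are $R_0$ and $C$ with the following property. Consider bi-infinite paths in which every subpath of length at most $R_0$ is longer than a geodesic by at most $c$. Two such paths at finite Hausdorff distance are at Hausdorff distance at most $C$.
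\end{itemize}
Fact (H3) combines the local-to-global principle with the Morse lemma.

Let $B(R)$ and $S(R)$ be the ball and the sphere of integer radius $R$ in $G$. Then
\begin{equation}\label{eq:growth}
e^{hR}\le\#S(R)\le\#B(R)=O(e^{hR}).
\end{equation}
The upper bound is Coornaert's theorem \cite{Coo93}, and the lower bound holds because $\#S(R)$ is submultiplicative. Summing over the possible lengths, we get for $k\ge1$
\begin{equation}\label{eq:tuples}
\#\{x\in G^k:\|x\|\le R\}=O(R^{k-1}e^{hR}).
\end{equation}

\begin{definition}
A substitution $x$ is \emph{$K$-reduced} if $|x_e|>2K+3\delta$ and $(x_e|x_f)\le K$ for all distinct letters $e,f\in\cX^{\pm1}$.
\end{definition}

The following is Gromov's lemma on chains; compare \cite[Section 3]{Gou22}.

\begin{lemma}\label{lem:chain}
Let $x$ be $K$-reduced, and let $U,U'$ be reduced words that do not begin with the same letter. Then $(U(x)|U'(x))\le K+2\delta$.
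\end{lemma}

\begin{proof}
We may assume that both words are nonempty. We first show by induction that $(U(x)|x_e)>K+2\delta$, where $e$ is the first letter of $U$. This is clear if $U=e$. Otherwise $U=eT$, where $T$ begins with a letter $f\ne e^{-1}$. We know that $(x_e^{-1}|x_f)\le K$ and $(T(x)|x_f)>K+2\delta$, so (H2) gives $(x_e^{-1}|T(x))\le K+\delta$. Therefore
\[
(U(x)|x_e)=|x_e|-(x_e^{-1}|T(x))>K+2\delta .
\]
If $e'$ is the first letter of $U'$, then two uses of (H2) give
\[
K\ge(x_e|x_{e'})\ge\min\{(x_e|U(x)),\,(U(x)|U'(x)),\,(U'(x)|x_{e'})\}-2\delta.
\]
The first and third terms exceed $K+2\delta$, so the second does not.
\end{proof}

\begin{definition}
Let $D\ge1$ be an integer. An element $z\in S(R)$ is \emph{$D$-periodic} if there are a geodesic $\alpha$ from $1$ to $z$, an element $\psi\in G$ and an integer $\tau$ with $4D\le|\tau|\le R/20$ such that
\[
d(\psi\alpha(t),\alpha(t+\tau))\le D\qquad\text{for all integers }t\in[R/4,3R/4].
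\]
\end{definition}

\begin{lemma}\label{lem:periodic}
The number of $D$-periodic elements of $S(R)$ is $O(Re^{15hR/16})$.
\end{lemma}

\begin{proof}
There are at most $R$ choices of $\tau$, so fix one. Put $t=\lfloor R/2\rfloor$ and $j=\lfloor R/(5|\tau|)\rfloor$. Then $j\ge4$ and $j|\tau|\ge3R/20$. Applying the hypothesis $j$ times gives $d(\psi^j\alpha(t),\alpha(t+j\tau))\le jD$. In other words,
\[
\alpha(t)^{-1}\alpha(t+j\tau)\in u^jB(jD),\qquad\text{where }u=\alpha(t)^{-1}\psi\alpha(t)\in B(|\tau|+D).
\]
Now $|\tau|+D+jD\le\frac9{16}j|\tau|$. So by \eqref{eq:growth}, this piece of $\alpha$, of length $j|\tau|$, represents one of $O(e^{9hj|\tau|/16})$ elements. The two remaining pieces allow $O(e^{h(R-j|\tau|)})$ choices together. Finally, $\frac7{16}j|\tau|\ge R/16$.
\end{proof}

\section{Quasigeodesic substitutions}\label{sec:minimal}

An \emph{expression} for $g\in G$ is a pair $(W,x)$ in which $W$ is an admissible quadratic word and $W(x)=g$. The word need not be reduced, and $x_e=1$ is allowed. Every admissible element has an expression. An expression for $g$ is \emph{minimal} if its weight is as small as possible. It is \emph{optimal} if it has the fewest unknowns among the minimal ones.

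All the changes we make to $W$ are homomorphisms of free groups followed by free cancellation, so they preserve admissibility. For example, we may \emph{cut} an unknown $e$ at a vertex of the geodesic chosen for $x_e$: replace $e$ by $e'e''$ and give $e'$ and $e''$ the values of the two pieces. Cutting preserves the weight, and hence minimality.

\subsection{Two consequences of minimality}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $(W,x)$ be minimal, and let $M$ be a subword of $W$ in which the unknown $a$ occurs exactly once. Then $|x_a|\le|M(x)|$.
\end{lemma}

\begin{proof}
After inverting $a$ if necessary, write $M=M_1aM_2$. Replace $a$ by $M_1^{-1}cM_2^{-1}$, where $c$ is a new unknown with value $M(x)$. The subword $M$ cancels down to $c$, and the letters of $M_1$ and $M_2$ reappear at the other occurrence of $a$. So we obtain a quadratic word with the same value, and the weight has changed by $|M(x)|-|x_a|$.
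\end{proof}

\begin{lemma}\label{lem:annulus}
Let $(W,x)$ be minimal, and let $e^{-1}Me$ be a subword of $W$. Let $y_t$ be the prefix of length $t$ of a geodesic word for $x_e$. Then the elements $y_t^{-1}M(x)y_t$, for $0\le t\le|x_e|$, are distinct.
\end{lemma}

\begin{proof}
Suppose that they agree for $t<t'$. Then replacing $x_e$ by the shorter element $y_ty_{t'}^{-1}x_e$ does not change the value of $e^{-1}Me$, and $e$ occurs nowhere else in $W$.
\end{proof}

\subsection{Properties of an optimal expression}

\begin{lemma}\label{lem:optimal}
If $(W,x)$ is optimal, then $W$ is a pre-Wicks form and $x_e\ne1$ for all $e$.
\end{lemma}

\begin{proof}
If $x_e=1$, or if $W$ contains $ee^{-1}$, delete $e$. If $W$ is reduced and contains both $ef$ and $(ef)^{\pm1}$, merge $ef$ into one unknown with value $x_ex_f$. Each operation removes an unknown without increasing the weight.
\end{proof}

\begin{proposition}\label{prop:short}
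There is a constant $C$ such that every optimal expression $(W,x)$ for an element $g$ satisfies $\|x\|\le|g|/2+C$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:optimal} and~\ref{lem:euler}, the path $\gamma_x$ has at most $6b-2$ sides. Put $D=6b\delta$. By \eqref{eq:defect}, it suffices to show that for every $i$
\begin{equation}\label{eq:gp}
(1|p_i)_{p_{i-1}}\le 2D+2+\#B(2D).
\end{equation}
Let $e=e_i$ and $\ell=|x_e|$. Write $e[s,t]$ for the part of the geodesic word for $x_e$ between positions $s$ and $t$.

Consider an integer $t\le(1|p_i)_{p_{i-1}}$ with $D<t<\ell-D$, and let $v$ be the vertex at position $t$ on side $i$. By (H1), $v$ is $\delta$-close to a geodesic $[p_{i-1},1]$. Hence it is $D$-close to a vertex $v'$ on some side $j<i$. Cut the unknowns at $v$ and $v'$, and let $M$ be the subword running from $v'$ to $v$. Then $|M(x)|\le D$. By Lemma~\ref{lem:exchange}, no piece that occurs exactly once in $M$ is longer than $D$. There are three cases.

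\emph{Case 1: $e_j\neq e^{\pm1}$.} The partner of side $i$ lies either wholly outside $M$ or wholly inside it. Accordingly, either $e[0,t]$ or $e[t,\ell]$ occurs exactly once in $M$. Both are longer than $D$, so this case is impossible.

\emph{Case 2: $e_j=e$.} Here $M=e[t',\ell]\cdots e[0,t]$ for some $t'$. If $t'\ge t$, then $e[0,t]$ occurs exactly once. If $t'<t$, then $e[t,\ell]$ does. This case is impossible too.

\emph{Case 3: $e_j=e^{-1}$.} Here $M=e[0,t']^{-1}M_0\,e[0,t]$ for some $t'$, where $M_0$ is the subword between side $i$ and its partner. The piece between positions $t$ and $t'$ occurs exactly once, so $|t-t'|\le D$. In the notation of Lemma~\ref{lem:annulus}, it follows that $y_t^{-1}M_0(x)y_t\in B(2D)$.

By Lemma~\ref{lem:annulus}, there are therefore at most $\#B(2D)$ such integers $t$. This proves \eqref{eq:gp}.
\end{proof}

When $G=F_r$, call $x$ \emph{non-cancelling} for $W$ if all the $x_e$ are nontrivial and $\gamma_x$ spells a reduced word. Call it \emph{cyclically non-cancelling} if this word is also cyclically reduced.

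\begin{lemma}\label{lem:noncancel}
In $F_r$, optimal expressions are non-cancelling.
\end{lemma}

\begin{proof}
Suppose that the last generator of $x_{e_i}$ cancels the first generator of $x_{e_{i+1}}$. Cut off both generators. They belong to different unknowns, because $e_{i+1}\ne e_i^{-1}$, and because $|x_{e_i}|\ge2$ in the case $e_{i+1}=e_i$. Together they form a subword $M$ with $M(x)=1$, contrary to Lemma~\ref{lem:exchange}.
\end{proof}

\section{Element count: Upper bounds}\label{sec:eu}

\subsection{Counting in free groups}
Let $G=F_r$. For a maximal pre-Wicks form $W$, let $\Lambda_W(N)$ be the set of non-cancelling substitutions of weight $N$. For a maximal Wicks form, where $b\ge2$, let it be the set of cyclically non-cancelling ones.

\begin{lemma}\label{lem:lambda}
If $W$ has $k$ unknowns, then $\#\Lambda_W(N)\sim\omega N^{k-1}q^N/(k-1)!$. Here $\omega=\theta^{b-1}(q-1)/q$ for a maximal pre-Wicks form, and $\omega=\theta^{b-1}$ for a maximal Wicks form.
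\end{lemma}

\begin{proof}
There are $\binom{N-1}{k-1}$ ways to choose positive lengths $|x_e|$ with sum $N$, and each choice allows $(2r/q)^kq^N$ substitutions. At a trivalent vertex of $\Gamma_W$, any two half-edges are joined by a corner. So $x\in\Lambda_W(N)$ exactly when, at each trivalent vertex, the three outgoing labels begin with three different generators.

The generators of a uniformly random reduced word form an irreducible aperiodic Markov chain whose stationary law is uniform. Hence its first and last generators become independent and uniform as its length grows. For all but $o(N^{k-1})$ choices of lengths, every length exceeds $\sqrt N$. Thus the formula holds with
\[
\omega=\Bigl(\frac{2r}q\Bigr)^k\Bigl(\frac{q(q-1)}{(2r)^2}\Bigr)^{\nu},
\]
where $\nu$ is the number of trivalent vertices. By Lemma~\ref{lem:euler}, $(k,\nu)$ is $(3b-1,2b-1)$ or $(3b-3,2b-2)$.
\end{proof}

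To pass from spheres to balls we use the elementary estimate
\begin{equation}\label{eq:sum}
\sum_{1\le N\le L/2}N^aq^N\sim\frac q{q-1}\,(L/2)^aq^{L/2}\qquad(a\in\ZZ,\ L\text{ even}).
\end{equation}

\begin{proposition}\label{prop:feu}
In $F_r$, the number $\#B_{\le n}(L)$ is at most $1+o(1)$ times the right side of Theorem~\ref{thm:C}.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:optimal} and~\ref{lem:noncancel}, each element of $B_{\le n}(L)$ is the value of a non-cancelling substitution of weight at most $L/2$ in an admissible pre-Wicks form. There are finitely many such forms. By \eqref{eq:tuples}, the non-maximal ones contribute $O(L^{3b-3}q^{L/2})$. For the maximal ones, apply Lemma~\ref{lem:lambda} and \eqref{eq:sum}.
\end{proof}

\subsection{Counting in hyperbolic groups}

\begin{proposition}\label{prop:heu}
$\#B_{\le n}(L)=O(L^{3b-2}e^{hL/2})$.
\end{proposition}

\begin{proof}
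An optimal expression for an element of $B_{\le n}(L)$ uses one of finitely many words, each with at most $3b-1$ unknowns. Its weight is at most $L/2+C$ by Proposition~\ref{prop:short}. Now apply \eqref{eq:tuples}.
\end{proof}

\section{Element count: Lower bounds}\label{sec:el}

\subsection{Counting in free groups}
Let $G=F_r$, and let $W$ be a maximal pre-Wicks form or a maximal Wicks form, with $k\ge2$ unknowns. Put $m=\lceil\sqrt N\rceil$. We call $x\in\Lambda_W(N)$ \emph{generic} if two conditions hold:
\begin{itemize}
\item $|x_e|\ge3km$ for all $e$;
\item no two subwords of length $m$, taken from different places in the reduced words $x_e$ ($e\in\cX$), are equal or mutually inverse.
\end{itemize}

\begin{lemma}\label{lem:generic}
All but $o(N^{k-1}q^N)$ elements of $\Lambda_W(N)$ are generic.
\end{lemma}

\begin{proof}
Only $O(mN^{k-2})$ choices of lengths violate the first condition. Now fix the lengths, choose the reduced words $x_e$ uniformly at random, and reveal their generators one at a time. Each generator takes any prescribed value with conditional probability at most $1/q$.

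If the subwords at two given places are equal, then every generator of the later one is determined by earlier generators. The same is true if they are mutually inverse. Indeed they cannot then overlap, since the overlap would be its own inverse. So the second condition fails with probability at most $2N^2q^{-m}=o(1)$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $x\in\Lambda_W(N)$ and $y\in\Lambda_{W'}(N)$ be generic.
\begin{enumerate}
\item If $W,W'$ are maximal pre-Wicks forms and $W(x)=W'(y)$, then $(W,x)=(W',y)$ up to renaming.
\item If $W,W'$ are maximal Wicks forms and $W(x)$ is conjugate to $W'(y)$, then $(W',y)$ is a cyclic permutation of $(W,x)$, up to renaming.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the common reduced word along a segment in case (1), and the common cyclic word around a circle in case (2). Each of the two pairs divides it into $2k$ sides. For a side $I$ of either pair, let $\phi_I$ be the translation or reflection that carries $I$ to its partner and preserves labels on $I$. Here reversing an edge inverts its label.

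The side $I$ is a \emph{maximal} arc on which $\phi_I$ preserves labels. Indeed, consider an end of $I$. Either the word stops there, or $I$ and its partner continue along two different half-edges at a trivalent vertex, and the labels of these begin with different generators.

Let $J$ be a side of $(W',y)$. It contains $2k+1$ non-overlapping arcs of length $m$, while $(W,x)$ has at most $2k$ division points. So for one of these arcs $J_0$, each of $J_0$ and $\phi_J(J_0)$ lies within a side of $(W,x)$. Say $J_0\subset I$. The two arcs carry equal or inverse labels. Since $x$ is generic, they are the two copies of a single subword of some $x_e$. That subword is not its own inverse, so $\phi_J=\phi_I$. Maximality now gives $J=I$. Thus the two pairs have the same sides, matched in the same way.
\end{proof}

\begin{proposition}\label{prop:fel}
In $F_r$, the number $\#B_{\le n}(L)$ is at least $1-o(1)$ times the right side of Theorem~\ref{thm:C}.
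\end{proposition}

\begin{proof}
By Lemma~\ref{lem:unique}, the generic substitutions of weight $N$ in the $\mathcal N_n^\pm$ maximal pre-Wicks forms give distinct admissible elements of length $2N$. Count them by Lemmas~\ref{lem:lambda} and~\ref{lem:generic}, and sum using \eqref{eq:sum}.
\end{proof}

\subsection{Counting in hyperbolic groups}
Both lower bounds for hyperbolic groups come from the following statement.

\begin{proposition}\label{prop:values}
Let $W$ be any pre-Wicks form with $k\ge1$ unknowns. There are $K,c>0$ such that, for all large $N$, the $K$-reduced substitutions of weight $N$ give at least $cN^{k-1}e^{hN}$ different values $W(x)$.
\end{proposition}

\begin{proof}
Put $\lambda=N/k$. Call a substitution $x$ of weight $N$ \emph{good} if
\begin{enumerate}
\item[(a)] $\bigl||x_e|-\lambda\bigr|\le\lambda/(200k)$ for all $e$;
\item[(b)] $x$ is $K$-reduced;
\item[(c)] none of the elements $x_e^{\pm1}$ is $D$-periodic.
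\end{enumerate}
The integer $K$ is chosen in Step 1, and we put
\[
K'=K+2\delta,\qquad C_0=4kK',\qquad D=4C_0+4\delta.
\]
We show that there are many good substitutions, and that boundedly many of them can share a value.

\smallskip
\emph{Step 1: there are at least $c'N^{k-1}e^{hN}$ good substitutions, for some $c'>0$.}
The number of ways to choose lengths with sum $N$ that satisfy (a) is of order $N^{k-1}$. Fix one such choice. By \eqref{eq:growth} it allows at least $e^{hN}$ substitutions, and it suffices to show that at least half of them are good.

Let $z$ be uniformly random in $S(R)$, where $R\ge2K$. Suppose that $(z|w)>K$ for a given $w$. By (H1), the vertex at distance $K$ along $[1,z]$ then lies in a ball of radius $\delta$ determined by $w$. This leaves $O(e^{h(R-K)})$ possibilities for $z$. Suppose instead that $(z|z^{-1})>K$, and write $z=z_1z_2z_3$ geodesically with $|z_1|=|z_3|=K$. Then $d(z_1,z_3^{-1})\le\delta$, which again leaves $O(e^{h(R-K)})$ possibilities. The implied constants do not depend on $K$.

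So (b) fails with probability $O(k^2e^{-hK})$ when $N$ is large, and we fix $K$ to make this less than $1/4$. By Lemma~\ref{lem:periodic}, (c) fails with probability $o(1)$.

\smallskip
For the rest of the proof, fix a good $x$ and put $g=W(x)$. Let $y$ range over the good substitutions with $W(y)=g$. Let $a_i(y)$ be the time at which $\gamma_y$ reaches its corner $p_i(y)$. Since the corners determine $y$, it is enough to show that each $p_i(y)$, $0<i<2k$, has $O(1)$ possible positions.

\smallskip
\emph{Step 2: the paths stay close.}
By Lemma~\ref{lem:chain} and \eqref{eq:defect}, we have $2N\le|g|+C_0$. Hence for every $t$,
\begin{equation}\label{eq:param}
t-C_0\le|\gamma_y(t)|\le t\qquad\text{and}\qquad(\gamma_y(t)|g)\ge t-C_0.
\end{equation}
The same holds for $x$. So (H2) gives $(\gamma_x(t)|\gamma_y(t))\ge t-C_0-\delta$, and therefore
\begin{equation}\label{eq:close}
d(\gamma_x(t),\gamma_y(t))\le 2C_0+2\delta=D/2.
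\end{equation}
Moreover, (a) gives
\begin{equation}\label{eq:times}
|a_i(x)-a_i(y)|\le\lambda/50\qquad\text{for all }i.
\end{equation}

\smallskip
\emph{Step 3: a side pairing has $O(1)$ possibilities.}
Fix $i$, and let side $j$ be the partner of side $i$, so that $e_j=e_i^{\sigma}$ with $\sigma=\pm1$. Let $\phi_y\in G$ be the element that carries side $i$ of $\gamma_y$ onto side $j$, preserving labels. Thus
\[
\phi_y\gamma_y(t)=\gamma_y(s_y+\sigma t)\qquad\text{for }a_{i-1}(y)\le t\le a_i(y),
\]
where $s_y=a_{j-1}(y)-a_{i-1}(y)$ if $\sigma=1$, and $s_y=a_j(y)+a_{i-1}(y)$ if $\sigma=-1$. Put $\tau=\sigma(s_x-s_y)$. By \eqref{eq:times} and (a), we have $|\tau|\le\lambda/25\le|x_{e_i}|/20$.

Let $t$ be an integer time in the middle half of side $i$ of $\gamma_x$. By \eqref{eq:times}, the time $t+\tau$ belongs to side $i$ of $\gamma_y$. Therefore
\[
\phi_x\gamma_x(t)=\gamma_x(s_x+\sigma t)\qquad\text{and}\qquad\phi_y\gamma_y(t+\tau)=\gamma_y(s_x+\sigma t).
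\]
Using \eqref{eq:close} at the times $s_x+\sigma t$ and $t+\tau$, we obtain
\[
d\bigl(\phi_y^{-1}\phi_x\gamma_x(t),\,\gamma_x(t+\tau)\bigr)\le D.
\]
Since $x_{e_i}$ is not $D$-periodic, this forces $|\tau|<4D$. Hence $d(\phi_x\gamma_x(t),\phi_y\gamma_x(t))\le5D$. We may take $t$ to be independent of $y$, and $G$ acts freely on vertices. So there are at most $\#B(5D)$ possibilities for $\phi_y$.

\smallskip
\emph{Step 4: the side pairing locates the corner.}
Let $0<i<2k$ and $p=p_i(y)$. Put $P=(e_1\cdots e_i)^{-1}$ and $Q=e_{i+1}\cdots e_{2k}$, and define
\[
(T,z)=\begin{cases}
\bigl(e_{j+1}\cdots e_{2k},\ \phi_y^{-1}g\bigr)&\text{if }\sigma=1,\\[2pt]
\bigl((e_1\cdots e_{j-1})^{-1},\ \phi_y^{-1}\bigr)&\text{if }\sigma=-1.
\end{cases}
\]
We have $\phi_yp=p_j(y)$ in the first case, and $\phi_yp=p_{j-1}(y)$ in the second. Hence
\[
1=p\,P(y),\qquad g=p\,Q(y),\qquad z=p\,T(y).
\]
No two of the words $P,Q,T$ begin with the same letter. For the pairs $P,Q$ and $P,T$ this holds because $W$ is reduced, and for $Q,T$ it holds because $W$ is irredundant. By Lemma~\ref{lem:chain}, the three products $(1|g)_p$, $(1|z)_p$ and $(g|z)_p$ are at most $K'$. Now
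\[
|p|=(g|z)+(1|g)_p+(1|z)_p-(g|z)_p.
\]
Together with \eqref{eq:param}, this gives $a_i(y)=(g|z)+O(1)$. By Step 3 there are $O(1)$ possibilities for $z$, and hence for $a_i(y)$. By \eqref{eq:close}, the corner $p$ lies within $D/2$ of $\gamma_x(a_i(y))$. So $p$ has $O(1)$ possible positions, as required.
\end{proof}

\begin{proposition}\label{prop:hel}
There is $c>0$ such that $\#B_{\le n}(L)\ge cL^{3b-2}e^{hL/2}$ for all large $L$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:values} to the word $V_n^*$ of Lemma~\ref{lem:forms}, with $k=3b-1$ and $N=\lfloor L/2\rfloor$. The values are admissible and have length at most $2N$.
\end{proof}

\section{Conjugacy class count: Upper bounds}\label{sec:cu}

\begin{lemma}\label{lem:class}
Every class in $\cC_{\le n}(L)$ contains an element $W(x)$, where $W$ is an admissible Wicks form and $\|x\|\le L/2+C$. In $F_r$ we may take $x$ to be cyclically non-cancelling.
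\end{lemma}

\begin{proof}
Among the expressions for all elements of the class, choose one of least weight, and then with the fewest unknowns. Proposition~\ref{prop:short}, applied to a shortest element of the class, bounds its weight. Each of its cyclic permutations is an optimal expression for a conjugate element. So Lemmas~\ref{lem:optimal} and~\ref{lem:noncancel} apply to all of them.
\end{proof}

\subsection{Counting in free groups}
Let $G=F_r$, $b\ge2$ and $k=3b-3$. Let $\Omega(N)$ be the set of pairs $(W,x)$ with $W$ a maximal Wicks form and $x\in\Lambda_W(N)$, up to renaming. The group $\ZZ/2k$ acts on $\Omega(N)$ by cyclic permutation, preserving genericity and the conjugacy class of $W(x)$.

\begin{lemma}\label{lem:orbits}
The number of orbits in $\Omega(N)$, and the number of generic orbits, are both asymptotic to $\mathfrak M_n^\pm\theta^{b-1}N^{k-1}q^N/(k-1)!$.
\end{lemma}

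\begin{proof}
A Wicks form $W$ has $2k/\#\Aut(W)$ cyclic permutations up to renaming. So by Lemma~\ref{lem:lambda}, $\#\Omega(N)$ is asymptotic to $2k$ times the stated quantity. By Lemma~\ref{lem:generic}, it remains to see that the action on generic pairs is free. If the shift by $d\neq0$ fixes a generic pair, then sides $1,2$ carry the same labels as sides $d+1,d+2$. Genericity gives $e_{d+1}e_{d+2}=e_1e_2$, which is impossible in a Wicks form with $k\ge2$.
\end{proof}

\begin{proposition}\label{prop:fcu}
In $F_r$, for $b\ge2$, the number $\#\cC_{\le n}(L)$ is at most $1+o(1)$ times the right side of the first formula in Theorem~\ref{thm:D}.
\end{proposition}

\begin{proof}
Represent each class as in Lemma~\ref{lem:class}. Its length is then $2\|x\|$. By \eqref{eq:tuples}, the non-maximal forms account for $O(L^{3b-5}q^{L/2})$ classes. The other classes come from orbits in the sets $\Omega(N)$ with $N\le L/2$. Apply Lemma~\ref{lem:orbits} and \eqref{eq:sum}.
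\end{proof}

\subsection{Counting in hyperbolic groups}
For single squares we need the upper bound on conjugacy growth from \cite{CK04,AC17}. Lemma~\ref{lem:periodic} gives a quick proof of it.

\begin{lemma}\label{lem:conjgrowth}
The number of conjugacy classes of length $R\ge1$ in $G$ is $O(e^{hR}/R)$.
\end{lemma}

\begin{proof}
Take a word of length $R$ representing an element of the class. All its cyclic permutations are geodesic. Consider its shifts by the multiples of $4\delta$ in $[0,R/20]$. If they represent different elements, then the class contains at least $R/(80\delta)$ elements of $S(R)$. By \eqref{eq:growth}, there are $O(e^{hR}/R)$ such classes.

Otherwise, some element $z$ of the class is represented by two geodesic words $uv$ and $vu$ with $4\delta\le|u|\le R/20$. Let $\alpha$ and $\alpha'$ be the paths they spell. For $t\le R-|u|$ we have $\alpha(t+|u|)=u\alpha'(t)$, and by (H1) this point is $\delta$-close to $u\alpha(t)$. Thus $z$ is $\delta$-periodic, and Lemma~\ref{lem:periodic} bounds the number of these classes.
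\end{proof}

\begin{proposition}\label{prop:hcu}
$\#\cC_{\le n}(L)=O(L^{3b-4}e^{hL/2})$.
\end{proposition}

\begin{proof}
If $b\ge2$, then the form in Lemma~\ref{lem:class} has at most $3b-3$ unknowns, and \eqref{eq:tuples} gives the bound. If $b=1$, then by Lemma~\ref{lem:euler} the form is empty or equal to $ee$. So each class contains an element $z^2$ with $|z|\le L/2+C$. The class of $z$ determines that of $z^2$, and summing Lemma~\ref{lem:conjgrowth} over $R\le L/2+C$ gives $O(e^{hL/2}/L)$.
\end{proof}

\section{Conjugacy class count: Lower bounds}\label{sec:cl}

\subsection{Counting in free groups}

\begin{proposition}\label{prop:fcl}
In $F_r$, the number $\#\cC_{\le n}(L)$ satisfies the asymptotic formulas of Theorem~\ref{thm:D}.
\end{proposition}

\begin{proof}
Let $b\ge2$. By Lemma~\ref{lem:unique}, different generic orbits in $\Omega(N)$ give different admissible classes of length $2N$. So Lemma~\ref{lem:orbits} and \eqref{eq:sum} give a lower bound that matches Proposition~\ref{prop:fcu}.

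Let $b=1$. Squaring is a bijection from the classes of length $N$ to the classes of squares of length $2N$. There are $q^N+O(1)$ cyclically reduced words of length $N$, of which $O(Nq^{N/2})$ are proper powers. So the number of classes of length $N$ is asymptotic to $q^N/N$. Now apply \eqref{eq:sum} with $a=-1$.
\end{proof}

\subsection{Counting in hyperbolic groups}
The next lemma is the familiar fact that almost cyclically reduced conjugates differ by a cyclic permutation and a bounded conjugation; compare \cite{CK02} and \cite[III.$\Gamma$.2]{BH99}.

\begin{lemma}\label{lem:cyclic}
For each $K'$ there is $R_0$ such that every conjugacy class contains $O(L)$ elements $g$ with $R_0\le|g|\le L$ and $(g|g^{-1})\le K'$. The implied constant does not depend on the class.
\end{lemma}

\begin{proof}
Let $R_0$ and $C$ be given by (H3) for $c=2K'$. For such an element $g$, the path $A_g=\bigcup_{i\in\ZZ}g^i[1,g]$ satisfies the hypothesis of (H3), because $2|g|\le|g^2|+2K'$. Fix one such $g$, and let $g'=u^{-1}gu$ be another. The paths $A_g$ and $uA_{g'}$ are both translated along themselves by $g$, so they are at finite Hausdorff distance. By (H3), $u=g^ipw$ for some $i\in\ZZ$, some vertex $p$ of $[1,g]$ and some $w$ with $|w|\le C+1$. Thus $g'=(pw)^{-1}g(pw)$, and there are $O(L)$ choices for $pw$.
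\end{proof}

\begin{proposition}\label{prop:hcl}
There is $c>0$ such that $\#\cC_{\le n}(L)\ge cL^{3b-4}e^{hL/2}$ for all large $L$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:values} to the word $V_n$ of Lemma~\ref{lem:forms}, with $k=3b-2$ and $N=\lfloor L/2\rfloor$. It gives at least a constant times $L^{3b-3}e^{hL/2}$ admissible elements $g=V_n(x)$ with $x$ $K$-reduced. By Lemma~\ref{lem:chain} and \eqref{eq:defect}, they satisfy $L-O(1)\le|g|\le L$. The words $V_n$ and $V_n^{-1}$ begin with different letters, so Lemma~\ref{lem:chain} also gives $(g|g^{-1})\le K+2\delta$. By Lemma~\ref{lem:cyclic}, each conjugacy class contains $O(L)$ of these elements.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}--\ref{thm:D}]
For genus \emph{at most} $n$, the four statements have been proved:
\begin{itemize}
\item Theorem~\ref{thm:A} in Propositions~\ref{prop:heu} and~\ref{prop:hel};
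\item Theorem~\ref{thm:B} in Propositions~\ref{prop:hcu} and~\ref{prop:hcl};
\item Theorem~\ref{thm:C} in Propositions~\ref{prop:feu} and~\ref{prop:fel};
\item Theorem~\ref{thm:D} in Proposition~\ref{prop:fcl}.
\end{itemize}
It remains to discard the elements and classes of genus at most $n-1$. For $n=1$ this removes only the identity. For $n\ge2$, Propositions~\ref{prop:heu} and~\ref{prop:hcu}, applied with $n-1$, show that they form a proportion $O(L^{-3})$ of the total.
\end{proof}

\end{document}
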